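\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\sign}{sign}
\newcommand{\loc}{\mathrm{loc}}

\title[An anisotropic two-phase problem in dimension three]{Rigidity for an anisotropic two-phase problem in dimension three, with applications to Bellman equations}
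\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The equation $\div(A_+\nabla w^+)=\div(A_-\nabla w^-)$ describes two segregated species with different diffusion matrices. Its solutions are Lipschitz continuous in the plane, while in $\R^4$ there are homogeneous solutions of degree less than one. We consider dimension three, with no restriction on the matrices. We prove that solutions homogeneous of degree one are two-plane solutions, that there are no sublinear cones with the mirror symmetries of a tennis ball, and that solutions which are even in the intermediate principal direction grow at most linearly from their zeros on the mirror. The Lipschitz continuity of arbitrary solutions remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_+,A_-$ be constant, symmetric, positive definite $N\times N$ matrices, and let $L_\pm=\div(A_\pm\nabla\,\cdot\,)$. We study weak solutions $w\in H^1_{\loc}$ of
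\begin{equation}\label{eq}
L_+w^+=L_-w^-,\qquad w^\pm=\max\{\pm w,0\}.
\end{equation}
The simplest ones are the \emph{two-plane solutions}
\[
c\left(\frac{\langle x,\nu\rangle^+}{a_+(\nu)}-\frac{\langle x,\nu\rangle^-}{a_-(\nu)}\right),\qquad c>0,\quad |\nu|=1,\quad a_\pm(\nu):=\langle A_\pm\nu,\nu\rangle .
\]
Soave and Terracini \cite{ST} obtained \eqref{eq} for the limit of $u_\beta-v_\beta$ as $\beta\to+\infty$ in the Lotka--Volterra system
\[
L_+u_\beta=\beta u_\beta v_\beta=L_-v_\beta ,\qquad u_\beta,v_\beta>0 .
\]
They proved uniform H\"older bounds by means of an anisotropic version of the Alt--Caffarelli--Friedman formula \cite{ACF}, and raised the question of the regularity of the limit.

If $A_+$ and $A_-$ are proportional, a constant rescaling of one phase makes \eqref{eq} linear; see \cite{KLS} for scalar jumps with variable coefficients. For general matrices, Andersson and Mikayelyan \cite{AM} proved that the interface is smooth near almost every point with respect to the measure $L_+w^+$. Caffarelli, De Silva and Savin \cite{CDS} proved Lipschitz regularity for $N=2$. Recently Fern\'andez-Real \cite{FR} found, for each $\alpha\in(0,1)$, two matrices for which \eqref{eq} has an $\alpha$-homogeneous solution in $\R^4$. As noted in \cite{FR}, the case $N=3$ is open.

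These works suggest two ways of looking for a counterexample in $\R^3$. First, the cones of \cite{FR} belong to a continuous family which starts at a harmonic quadratic polynomial, and whose degree drops below one as the anisotropy increases. One may try to deform a harmonic polynomial in $\R^3$ in the same way. Second, by \cite[Proposition 3.7]{ST}, which develops a remark in \cite{CDS}, there are sublinear homogeneous solutions of two different linear equations in disjoint cones of $\R^3$, interlocked like the two halves of a tennis ball. One may try to adjust the seam until the two fluxes agree. We show that neither attempt can succeed, however large the anisotropy.

\begin{theorem}\label{thm: one}
Let $N=3$. Every nontrivial solution of \eqref{eq} in $\R^3$ which is homogeneous of degree one is a two-plane solution.
\end{theorem}

The dimension is sharp. The construction in \cite[Section 2]{FR} also works when the spherical eigenvalue used there equals $3$, and it then gives a solution of degree one in $\R^2\times\R^2$ with zero set $\{|x|=|y|\}$.

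\begin{corollary}\label{cor: gap}
Let $N=3$ and $\Lambda\ge1$. There exists $\tau=\tau(\Lambda)>0$ such that, if $\Lambda^{-1}\mathrm{Id}\le A_\pm\le\Lambda\,\mathrm{Id}$, then every nontrivial homogeneous solution with degree in $(1-\tau,1+\tau)$ is a two-plane solution. Consequently, along a continuous path of pairs of matrices and of nontrivial homogeneous solutions, the degree is always greater than one, always equal to one, or always less than one.
\end{corollary}

Theorem \ref{thm: one} is a two-phase analogue of the theorem, going back to Alexandrov, that one-homogeneous solutions of uniformly elliptic nondivergence equations in $\R^3$ are linear; see Han, Nadirashvili and Yuan \cite{HNY}. Their proof uses supporting planes of the gradient image. Here the gradient jumps across the interface by a factor depending on the normal, and that argument does not apply. We use instead Hopf's holomorphic quadratic differential \cite{Hopf}, in the spirit of Nitsche's work on free boundary discs \cite{Ni}. The two phases have different conformal structures, so the two differentials do not match along the interface. Nevertheless their winding numbers do, and this is enough.

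\medskip

\noindent\textbf{Solutions with mirror symmetries.} Diagonalize $A_+$ and $A_-$ simultaneously, and let $x_3$ correspond to the intermediate eigenvalue of $A_-^{-1}A_+$. After rescaling the coordinates and multiplying $w^+$ by a positive constant, we can assume that
\begin{equation}\label{normal}
A_+=\diag(1,\delta_+,1),\qquad A_-=\diag(\delta_-,1,1),\qquad 0<\delta_\pm\le1 .
\end{equation}
In these coordinates the tennis ball profiles of \cite{ST} are even in $x_1$ and in $x_2$. This is also the symmetry obtained by replacing $O(2)\times O(2)$ with $O(1)\times O(1)$ in \cite{FR}.

\begin{theorem}\label{thm: sym}
Assume \eqref{normal}, and let $w$ be a solution of \eqref{eq} in $\R^3$, homogeneous of degree $\alpha\in(0,1)$. Suppose that either
\begin{itemize}
\item[($i$)] $w$ is even in $x_3$, or
\item[($ii$)] $w$ is even in $x_1$ and in $x_2$.
\end{itemize}
Then $w\equiv0$.
\end{theorem}

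For the first symmetry we can dispense with homogeneity. We call a zero $x_0$ of $w$ \emph{regular} if, near $x_0$, the set $\{w=0\}$ is an analytic hypersurface separating $\{w>0\}$ from $\{w<0\}$, and the restriction of $w$ to each side extends analytically across it with nonvanishing gradient.

\begin{theorem}\label{thm: even}
Assume \eqref{normal}. Let $w$ be a solution of \eqref{eq} in $B_1\subset\R^3$ which is even in $x_3$, and let $x_0\in B_1\cap\{x_3=0\}$ be a zero of $w$. Then either $x_0$ is regular, or $w(x)=o(|x-x_0|)$ as $x\to x_0$. In particular, $w(x)=O(|x-x_0|)$.
\end{theorem}

\medskip

\noindent\textbf{Applications to Bellman equations.} The equation
\begin{equation}\label{bellman}
\min\{L_+u,L_-u\}=0
\end{equation}
was studied by Brezis and Evans \cite{BE}, and is linked to \eqref{eq} by the substitution $w=L_-u-L_+u$; see \cite{AM,CDS}. Its solutions are $C^{2,1}$ for $N=2$ \cite{CDS}, but not in general for $N\ge4$ \cite{FR}.

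\begin{corollary}\label{cor: bellman}
Let $u$ be a solution of \eqref{bellman} in $\R^3$, homogeneous of degree $2+\alpha$.
\begin{itemize}
\item[($i$)] If $\alpha=1$, then $u=c\,(\langle x,\nu\rangle^+)^3+p(x)$ for some $c\ge0$, some $\nu\in\S^2$ and some cubic polynomial $p$.
\item[($ii$)] If $0<\alpha<1$, \eqref{normal} holds, and $u$ has one of the symmetries in Theorem \ref{thm: sym}, then $u\equiv0$.
\end{itemize}
\end{corollary}

\begin{remark}
These results fall short of settling the three-dimensional regularity problem. They do not exclude sublinear cones with less symmetry, although such cones cannot be reached by deforming a harmonic polynomial. Nor do they exclude general nonhomogeneous counterexamples, since blow-up limits of \eqref{eq} are not known to be homogeneous.
\end{remark}

\noindent\textbf{Structure of the paper.} Section \ref{sec: prel} contains a Kato inequality and some facts on flat and planar solutions. In Section \ref{sec: cones} we prove that cones of degree at most one have a smooth cross-section, and we deduce Theorem \ref{thm: one} and Corollary \ref{cor: gap}. Theorems \ref{thm: sym} and \ref{thm: even} are proved in Section \ref{sec: liou}, and Corollary \ref{cor: bellman} in Section \ref{sec: bellman}.

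\section{A Kato inequality, flat solutions and planar solutions}\label{sec: prel}

We use the following standard facts without further comment.
\begin{itemize}
\item Equation \eqref{eq} reads $\div(\mathsf A\nabla w)=0$, where $\mathsf A=A_+$ in $\{w>0\}$ and $\mathsf A=A_-$ elsewhere. Hence solutions satisfy the Caccioppoli inequality and the De Giorgi estimates. A nonconstant solution which has a zero changes sign.
\item A locally bounded sequence of solutions, with converging matrices, has a subsequence converging locally uniformly to a solution.
\item The function $w^\pm$ is $L_\pm$-harmonic where it is positive, and therefore it is $L_\pm$-subharmonic.
\end{itemize}

The next lemma is a version of Kato's inequality.

\begin{lemma}\label{lem: kato}
If $v$ and $w$ solve \eqref{eq} in the same open set, then
\[
L_+(v^+-w^+)^++L_-(w^--v^-)^+\ge0
\]
in the sense of distributions.
\end{lemma}

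\begin{proof}
Let $f=(v^+-w^+)^+$ and $g=(w^--v^-)^+$. Since $f=\max\{v^+,w^+\}-w^+$ is a difference of $L_+$-subharmonic functions, $L_+f$ is a Radon measure. The same holds for $L_-g$. In the open set $\{v>w\}$ we have $f=v^+-w^+$ and $g=w^--v^-$, so $L_+f+L_-g=0$ there. In the complement $f=g=0$.

It thus suffices to show that the restriction of $L_+f$ to $\{f=0\}$ is nonnegative, the argument for $g$ being the same. For $0\le\varphi\in C_c^\infty$, the function $\varphi(1-f/\eps)^+$ is continuous and in $H^1$, and
\[
\int\varphi\,(1-f/\eps)^+\,d(L_+f)\ge-\int(1-f/\eps)^+\langle A_+\nabla f,\nabla\varphi\rangle .
\]
As $\eps\to0^+$, the left hand side tends to $\int_{\{f=0\}}\varphi\,d(L_+f)$. The right hand side tends to $0$, because $\nabla f=0$ a.e.\ in $\{f=0\}$.
\end{proof}

We need the regularity of flat interfaces in the following form.

\begin{proposition}[\cite{AM,CDS,KNS}]\label{prop: flat}
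Let $w_n$ be solutions in $B_1$, for matrices $A_\pm^n\to A_\pm$, which converge uniformly to a two-plane solution. Then, for large $n$, every zero of $w_n$ in $B_{1/2}$ is regular.
\end{proposition}

Indeed, weak solutions satisfy the transmission condition in the viscosity sense, and flat interfaces are $C^{1,\gamma}$ graphs; see \cite{AM} and \cite[Proposition 3.1 and Section 4]{CDS}. The one-sided gradients do not vanish, by the Hopf lemma. The partial hodograph transform then gives a coercive transmission problem across a hyperplane, and analyticity follows from Schauder theory and \cite{KNS}.

\begin{lemma}\label{lem: planar}
Let $W\not\equiv0$ solve \eqref{eq} in $\R^2$, with $W(0)=0$. Suppose that either
\begin{itemize}
\item[($i$)] $|W(x)|\le C(1+|x|)$, or
\item[($ii$)] $W$ has polynomial growth and exactly two nodal domains.
\end{itemize}
Then $W$ is a two-plane solution.
\end{lemma}

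\begin{proof}
($i$) By \cite[Theorem 1.5]{CDS}, if a planar solution $v$ satisfies $|v|\le1$ in $B_1$ and $0\in\pa\{v>0\}$, then $|v-P|\le C|x|^{1+\gamma}$, where $P$ is a two-plane solution or zero, and $C,\gamma>0$ depend only on $A_\pm$. We apply this to the rescalings $W(x_0+Rx)/R$, with $x_0\in\pa\{W>0\}$, and let $R\to\infty$.

($ii$) Multiplying $W^\pm$ by constants, we can suppose that $\det A_\pm=1$. Let $S$ be a stream function, so that $\nabla S$ is the rotation of $\mathsf A\nabla W$ by $\pi/2$. The map $\chi=W+iS$ is quasiregular. Hence $\chi=F\circ\chi_0$, with $F$ entire and $\chi_0$ a quasiconformal homeomorphism of $\C$ \cite[Chapter 5]{AIM}. Such homeomorphisms and their inverses have polynomial growth, so $F$ is a polynomial. The real part of a polynomial of degree $n$ has at least $n+1$ nodal domains. Thus $F$ has degree one, and $\chi$ is a quasiconformal homeomorphism.

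Let $\ell_\pm=A_\pm^{-1/2}$, regarded as real linear maps $\R^2\to\C$. In the coordinate $\ell_\pm$, the map $\chi$ is holomorphic in $\{\pm W>0\}$. Therefore $f_\pm=\ell_\pm\circ\chi^{-1}$ is holomorphic in the half-plane $\{\pm\Re z>0\}$. Write $\ell_+=p\ell_-+q\overline{\ell_-}$, where $|p|>|q|$. The function
\[
p^{-1}\Big(f_+(z)-q\,\overline{f_-(-\bar z)}\Big),\qquad \Re z>0,
\]
is holomorphic and has the same values as $f_-$ on the imaginary axis. So the restriction of $f_-$ to its half-plane extends to an entire function with polynomial growth, that is, to a polynomial. The same is true for $f_+$, and the two polynomials have the same degree $d$.

If $d\ge2$, the image of a half-plane under either polynomial has density one at infinity. Then the disjoint sets $\{W>0\}$ and $\{W<0\}$ would both have density one at infinity, which is impossible. Hence $d=1$, and $W$ is affine on each of two complementary half-planes.
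\end{proof}

\section{Homogeneous solutions in dimension three}\label{sec: cones}

In this section $w\not\equiv0$ solves \eqref{eq} in $\R^3$ and is homogeneous of degree $\alpha\in(0,1]$. We set
\[
\omega_\pm=\{\pm w>0\}\cap\S^2,\qquad \Gamma=\{w=0\}\cap\S^2 .
\]

\subsection{Regularity of the cross-section}

\begin{proposition}\label{prop: link}
Every point of $\Gamma$ is a regular zero of $w$, and $\Gamma$ is an analytic Jordan curve.
\end{proposition}

\begin{proof}
We first show that $\omega_+$ and $\omega_-$ are connected. Both are nonempty. Choose linear coordinates in which $A_+=\mathrm{Id}$. Each component of $\omega_+$ then has first Dirichlet eigenvalue $\alpha(\alpha+1)\le2$. By the Faber--Krahn inequality on the sphere \cite{Sp}, it has area at least $2\pi$. As $\omega_-$ has positive area, there is only one component. The same argument applies to $\omega_-$.

Let $x_0\in\Gamma$. For the rest of this proof we use coordinates in which $x_0=e_3$, and we set $W(\zeta)=w(\zeta,1)$ for $\zeta\in\R^2$. The field $J=(J',J_3)=\mathsf A\nabla w$ is divergence free and homogeneous of degree $\alpha-1$. Thus, on the plane $\{x_3=1\}$,
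\[
\div_\zeta(J'-\zeta J_3)+(\alpha+1)J_3=0,\qquad \nabla w=(\nabla W,\ \alpha W-\langle\zeta,\nabla W\rangle).
\]
Locally, this is a uniformly elliptic planar equation in divergence form for $W$, with bounded measurable coefficients and lower order terms. By \cite{Al}, such equations have the unique continuation property, and are locally reduced to pure divergence form by positive multipliers. Near $0$ we therefore have
\[
W=m\,\Re(\chi^n),
\]
where $m$ is continuous and positive, $\chi$ is quasiconformal, $\chi(0)=0$ and $n\ge1$.

If $n\ge2$, two positive sectors at $x_0$ can be joined inside $\omega_+$. This gives a Jordan curve in $\omega_+\cup\{x_0\}$ which separates two negative sectors, against the connectedness of $\omega_-$. Hence $n=1$.

By the compactness of normalized quasiconformal maps \cite[Chapter 3]{AIM}, along a sequence $r\to0^+$ the maps $\chi(r\zeta)/|\chi(r)|$ converge locally uniformly to a quasiconformal homeomorphism $\chi_\infty$ of $\C$. By homogeneity,
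\[
\frac{w(x_0+rx)}{|\chi(r)|}\to m(0)\Re\chi_\infty(x_1,x_2)\qquad\text{locally uniformly in }\R^3 .
\]
The limit is a planar solution with polynomial growth and two nodal domains. By Lemma \ref{lem: planar} and Proposition \ref{prop: flat}, $x_0$ is regular. So $\Gamma$ is a finite union of disjoint analytic Jordan curves. Since its complement has two components, there is only one curve.
\end{proof}

We fix some notation for the rest of the paper.
\begin{itemize}
\item $w_\pm$ is the analytic extension of $w|_{\{\pm w>0\}}$ to a neighborhood of the cone over $\overline{\omega_\pm}$, with the origin removed.
\item $\nu$ is the unit normal to the cone $\{w=0\}$ pointing into $\{w>0\}$. On this cone, \eqref{eq} gives
\begin{equation}\label{law}
\nabla w_\pm=t_\pm\nu,\qquad t_\pm>0,\qquad t_-=g(\nu)\,t_+,\qquad\text{where } g=a_+/a_- .
\end{equation}
\item $\gamma$ is a unit speed parametrization of $\Gamma$ with $\omega_+$ on its left, and $\kappa$ is its geodesic curvature. Thus $\dot\nu=-\kappa\dot\gamma$ along $\gamma$.
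\end{itemize}
If $\kappa\equiv0$, the two phases are half-spaces. Then $w^+$ and $w^-$ are linear in their supports, $\alpha=1$, and $w$ is a two-plane solution.

\subsection{Solutions of degree one}

Let $Z\not\equiv0$ be a real analytic periodic function with values in $\C\simeq\R^2$. The line $\R Z$ extends continuously through the finitely many zeros of $Z$. We denote by $\rot Z\in\pi\mathbb Z$ the total angle swept by this line in one period. Lower triangular matrices with positive diagonal entries form a convex set. So $\rot Z$ does not change if $Z$ is multiplied by a continuous periodic family of such matrices.

\begin{proof}[Proof of Theorem \ref{thm: one}]
Let $\alpha=1$, and suppose by contradiction that $\kappa\not\equiv0$. Differentiating \eqref{law} along $\gamma$, we find
\begin{equation}\label{hess}
D^2w_\pm\,\dot\gamma=t_\pm(-\kappa\dot\gamma+m_\pm\nu),\qquad m_\pm:=\dot t_\pm/t_\pm,
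\end{equation}
and
\[
m_-=m_+-\kappa\,\langle\nabla\log g(\nu),\dot\gamma\rangle .
\]
Hence the vectors $Z_\pm=(-\kappa,m_\pm)$ differ by a lower triangular matrix with unit diagonal, and
\begin{equation}\label{same}
\rot Z_+=\rot Z_- .
\end{equation}

We now estimate each side of \eqref{same} from within its own phase. Fix one of the two signs, let $T=A_\pm^{-1/2}$, and set $h=w_\pm\circ T^{-1}$. This function is harmonic and one-homogeneous. The map $x\mapsto Tx/|Tx|$ preserves the orientation of $\S^2$. Let $\tilde\omega$ and $\tilde\gamma$ be the images of $\omega_\pm$ and $\gamma$ under this map.

The radial direction is in the kernel of $D^2h$. The restriction of $D^2h$ to the tangent planes of $\S^2$ is therefore trace free. It equals $\nabla^2_{\S^2}h+h\,g_{\S^2}$, so it satisfies the Codazzi equation. Consequently, if $\mathcal J$ denotes the rotation by $\pi/2$ in the tangent planes, then
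\[
Q(v)=D^2h(v,v)-i\,D^2h(v,\mathcal Jv)
\]
is a holomorphic quadratic differential in a neighborhood of the closure of $\tilde\omega$, as in \cite{Hopf}.

Modulo the radial direction, $\dot{\tilde\gamma}$ is a positive multiple of $T\dot\gamma$, and $\mathcal J\dot{\tilde\gamma}=T(c_1\dot\gamma+c_2\nu)$ with $c_2>0$. By \eqref{hess}, the complex conjugate of $Q(\dot{\tilde\gamma})$ is obtained from $Z_\pm$ by a lower triangular matrix with positive diagonal entries. In particular $Q\not\equiv0$, and
\[
\rot Q(\dot{\tilde\gamma})=-\rot Z_\pm .
\]

Choose a stereographic coordinate $z$, compatible with the orientation, in which $\tilde\omega$ is a bounded Jordan domain. Write $Q=q(z)\,dz^2$, so that $Q(\dot{\tilde\gamma})=q(z)\dot z^2$. Let $n_i$ and $n_b$ be the numbers of zeros of $q$ in $\tilde\omega$ and on $\pa\tilde\omega$, counted with multiplicity. Along the positively oriented boundary:
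\begin{itemize}
\item the factor $\dot z^2$ turns by $4\pi$;
\item a factor $z-z_0$ of $q$ turns by $2\pi$ if $z_0\in\tilde\omega$, and by $\pi$ if $z_0\in\pa\tilde\omega$;
\item the remaining, zero-free factor of $q$ has no net rotation.
\end{itemize}
The curve $\gamma$ is positively oriented for $\omega_+$ and negatively oriented for $\omega_-$. Therefore
\[
\rot Q(\dot{\tilde\gamma})=\pm(4\pi+2\pi n_i+\pi n_b).
\]
We conclude that $\rot Z_+\le-4\pi$ and $\rot Z_-\ge4\pi$, which contradicts \eqref{same}.
\end{proof}

\begin{remark}
Once $\Gamma$ is known to be an analytic Jordan curve, this proof uses only that $g$ is positive and of class $C^1$. It thus also classifies the one-homogeneous two-phase profiles with analytic cross-section for the law $g=\sqrt{a_+/a_-}$, which arises in \cite{ST} from variational cubic interactions.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor: gap}]
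Suppose that $w_n$ are nontrivial homogeneous solutions, for matrices in the given range, with degrees $\alpha_n\to1$. Normalize them by $\max_{\S^2}|w_n|=1$. A subsequence converges locally uniformly to a nontrivial solution of degree one, which is a two-plane solution by Theorem \ref{thm: one}. By Proposition \ref{prop: flat}, the origin is a regular zero of $w_n$ for large $n$. Hence $\alpha_n=1$ and $w_n$ is a two-plane solution. This proves the existence of $\tau$. Along a continuous path, the set of parameters where the degree equals one is then both open and closed, and the last assertion follows.
\end{proof}

\subsection{Sublinear cones are not monotone}

The next lemma is a form, for cones, of the known principle that Lipschitz free boundaries are smooth (see \cite{AM}). We give a direct proof.

\begin{lemma}\label{lem: monotone}
Let $\alpha<1$ and $k\in\S^2$. Then $\langle\nu,k\rangle$ has finitely many zeros on $\Gamma$, and $\pa_kw$ changes sign.
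\end{lemma}

\begin{proof}
Since $\alpha<1$, we have $\kappa\not\equiv0$. If $\langle\nu,k\rangle\equiv0$ on $\Gamma$, then $\kappa\langle\dot\gamma,k\rangle\equiv0$, and so $\langle\dot\gamma,k\rangle\equiv0$ by analyticity. Then $k$ would be parallel to every point of $\Gamma$, which is absurd. This proves the first assertion, and shows that $\pa_kw_\pm\not\equiv0$.

Suppose that $\pa_kw\ge0$. By the strong maximum principle, $\pa_kw_\pm>0$ in $\omega_\pm$. We claim that this also holds on $\Gamma$. Otherwise $\langle\nu,k\rangle$ attains the minimum value $0$ at some $x_0\in\Gamma$. Then $k$ is tangent to the cone $\{w=0\}$ at $x_0$, and $\pa_k\nu(x_0)=0$ by the symmetry of the second fundamental form. By \eqref{law}, at $x_0$ we have
\[
\pa_\nu\pa_kw_-=\pa_kt_-=g(\nu)\,\pa_kt_+=g(\nu)\,\pa_\nu\pa_kw_+ .
\]
But the Hopf lemma gives $\pa_\nu\pa_kw_+>0>\pa_\nu\pa_kw_-$ at $x_0$. This proves the claim.

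It follows that the closed set $\{k\in\S^2:\pa_kw\ge0\}$ is also open. It is not all of $\S^2$, so it is empty.
\end{proof}

\section{Liouville-type theorems under mirror symmetries}\label{sec: liou}

Throughout this section we assume \eqref{normal}.

\subsection{Solutions which are even in the intermediate direction}

What matters here is that $A_\pm\le\mathrm{Id}$, $A_\pm e_3=e_3$ and $\tr A_\pm>2$.

\begin{proposition}\label{prop: liou}
Let $w$ solve \eqref{eq} in $\R^3$. Suppose that $w$ is even in $x_3$, and that $|w(x)|\le C(1+|x|)^\beta$ for some $0\le\beta<1+\min\{\delta_+,\delta_-\}$. Then $w$ does not depend on $x_3$.
\end{proposition}

\begin{proof}
For $h>0$ let
\[
\phi_\pm(x)=|w^\pm(x+he_3)-w^\pm(x-he_3)| .
\]
These functions are continuous and vanish on $\{x_3=0\}$. Applying Lemma \ref{lem: kato} to the two translates, in both orders, we get $L_+\phi_++L_-\phi_-\ge0$. Let $0\le\eta\in C_c^\infty(\R^3)$, and test this inequality with $\rho_\eps(x_3)\eta$, where $\rho_\eps$ is a mollification of $x_3^+$. The terms containing $\rho_\eps''$ tend to zero with $\eps$, because $\phi_\pm=0$ on the mirror. Therefore
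\begin{equation}\label{test}
\sum_\pm\int_{\{x_3>0\}}\phi_\pm\,L_\pm(x_3\eta)\ge0 .
\end{equation}

Let $p=2+\min\{\delta_+,\delta_-\}$ and $\Theta(x)=x_3(1+|x|^2)^{-p/2}$. Since $p\le\tr A_\pm$ and $A_\pm\le\mathrm{Id}$, for $x_3>0$ we have
\[
L_\pm\Theta=\frac{p\,x_3}{(1+|x|^2)^{p/2+1}}\left[(p+2)\frac{\langle A_\pm x,x\rangle}{1+|x|^2}-\tr A_\pm-2\right]<0 .
\]
In \eqref{test} we take $x_3\eta=\Theta\eta_R$, where $\eta_R$ is a standard cut-off function, equal to $1$ in $B_R$ and supported in $B_{2R}$. For $R>1+h$, the Caccioppoli inequality gives
\[
\sum_\pm\int_{B_R\cap\{x_3>0\}}\phi_\pm|L_\pm\Theta|\le CR^{-1-p}\int_{B_{2R}}(\phi_++\phi_-)\le ChR^{-1-p}\int_{B_{3R}}|\nabla w|\le ChR^{1+\beta-p}.
\]
The last term tends to zero as $R\to\infty$. Hence $\phi_\pm\equiv0$ for every $h>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sym}, case ($i$)]
By Proposition \ref{prop: liou}, $w$ is a planar solution with sublinear growth. By Lemma \ref{lem: planar} it vanishes identically.
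\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: even}]
Fix $r_0<1-|x_0|$, and let $M(r)=r^{-1}\sup_{B_r(x_0)}|w|$ for $0<r\le r_0$. Suppose that $M_0:=\limsup_{r\to0^+}M(r)>0$. If $M_0$ is finite, choose $r_n\to0$ with $M(r_n)\to M_0$. Otherwise choose $r_n\to0$ with $M(r_n)=\max_{[r_n,r_0]}M$. In both cases, a subsequence of
\[
w_n(x)=\frac{w(x_0+r_nx)}{r_nM(r_n)}
\]
converges locally uniformly to an entire solution $w_\infty$, even in $x_3$, with
\[
w_\infty(0)=0,\qquad\sup_{B_1}|w_\infty|=1,\qquad\sup_{B_R}|w_\infty|\le R\quad\text{for }R\ge1 .
\]
By Proposition \ref{prop: liou} and Lemma \ref{lem: planar}, $w_\infty$ is a two-plane solution. Hence $x_0$ is regular, by Proposition \ref{prop: flat}.
\end{proof}

\subsection{Nonexistence of tennis ball cones}

We argue by contradiction. Let $w\not\equiv0$ be a solution, homogeneous of degree $\alpha\in(0,1)$, and even in $x_1$ and in $x_2$. We use the notation of Section \ref{sec: cones}, and we let
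\[
\mathcal M=\{x\in\S^2:x_1x_2=0\}
\]
be the union of the two mirror circles. By \eqref{law}, the sign of $\pa_3w$ is well defined on $\Gamma$ too. We will show that $\pa_3w$ has one sign, first on $\mathcal M$ and then everywhere. The first step uses a Pr\"ufer angle along the nodal lines of $\pa_3w$.

\begin{lemma}\label{lem: mirror}
The derivative $\pa_3w$ does not vanish on $\mathcal M$.
\end{lemma}

\begin{proof}
\emph{Step 1: the nodal graph.} Let $\Sigma=\{\pa_3w=0\}\cap\S^2$. The gradient of $w$ never vanishes on $\S^2$: on $\Gamma$ this follows from \eqref{law}, and elsewhere from Euler's identity $\langle x,\nabla w\rangle=\alpha w$. At the poles $\pm e_3$ we have $\pa_1w=\pa_2w=0$, so $\pm e_3\notin\Sigma$.

Also $\Sigma\cap\Gamma\cap\mathcal M=\emptyset$. Indeed, at a point of this set with, say, $x_2=0$ and $x_1\ne0$, we would have $w=\pa_2w=\pa_3w=0$, and Euler's identity would give $\pa_1w=0$.

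The set $\Sigma\cap\Gamma$ is finite by Lemma \ref{lem: monotone}. The set $\Sigma\cap\mathcal M$ is finite too. Otherwise, by analyticity, $\Sigma$ would contain an arc of a mirror circle reaching $\Gamma$ or a pole.

The functions $\pa_3w_\pm$ are nontrivial and $L_\pm$-harmonic near $\overline{\omega_\pm}$. Hence $\Sigma$ is a finite graph with analytic edges, and $\pa_3w$ changes sign across each edge. We count among the vertices the singular points of $\Sigma$ and the points of $\Sigma\cap(\Gamma\cup\mathcal M)$. We call the latter \emph{marked}.

We orient each edge so that $\{\pa_3w<0\}$ is on its left in the charts of Step 2. Incoming and outgoing edges then alternate around each vertex. Thus every edge belongs to a simple oriented cycle.

\smallskip

\emph{Step 2: a monotone angle.} In the phase $\omega_\pm$, write $A_\pm=\diag(d_1,d_2,1)$ and set
\[
x=\big(\sqrt{d_1}\,r\cos\theta,\ \sqrt{d_2}\,r\sin\theta,\ rs\big),\qquad \pm w_\pm=r^\alpha f(\theta,s).
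\]
The two charts $(\theta,s)$ give the same orientation to $\S^2\setminus\{\pm e_3\}$. In both of them, $\mathcal M$ corresponds to $\theta\in\frac\pi2\mathbb Z$. The equation $L_\pm w_\pm=0$ becomes
\[
f_{\theta\theta}+(1+s^2)f_{ss}+(1-2\alpha)sf_s+\alpha^2f=0 .
\]
Since $f_s=0$ on $\Sigma$, it follows that
\begin{equation}\label{ode}
f_{\theta\theta}+\alpha^2f=-(1+s^2)f_{ss}\qquad\text{on }\Sigma\cap\overline{\omega_\pm}.
\end{equation}
On this set $f\ge0$ and $(f,f_\theta)\ne(0,0)$. So the angle
\[
\psi=\arg(\alpha f-if_\theta)\in[-\pi/2,\pi/2]
\]
is well defined and continuous there.

Along an oriented edge in $\omega_\pm$ we have $(\dot\theta,\dot s)=\pm\lambda(-f_{ss},f_{s\theta})$, with $\lambda>0$. Using $f_s=0$ and \eqref{ode}, we compute
\[
\dot\psi-\alpha\dot\theta=-\frac{\alpha f\big[(f_{\theta\theta}+\alpha^2f)\dot\theta+f_{s\theta}\dot s\big]}{\alpha^2f^2+f_\theta^2}
=\mp\frac{\lambda\alpha f\big[(1+s^2)f_{ss}^2+f_{s\theta}^2\big]}{\alpha^2f^2+f_\theta^2}.
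\]
Therefore
\begin{equation}\label{mono}
\pm(\psi-\alpha\theta)\quad\text{is nonincreasing along the oriented edges in }\omega_\pm .
\end{equation}

\smallskip

\emph{Step 3: conclusion.} We assign an integer $\iota$ to each marked vertex, by setting $\iota=0$ on $\Sigma\cap\mathcal M$ and $\iota=-\sign\pa_\theta w$ on $\Sigma\cap\Gamma$. The last sign is nonzero. It is the same in both charts, because $w=\pa_3w=0$ at such a point and the one-sided gradients are positive multiples of each other. Since $f_\theta=0$ on $\mathcal M$, at every marked vertex in $\overline{\omega_\pm}$ we have
\[
\pm\psi=\frac\pi2\,\iota .
\]

Let $P$ and $P'$ be consecutive marked vertices of an oriented cycle. The path from $P$ to $P'$ stays in the closure of one phase, and in one closed quarter of the sphere bounded by $\mathcal M$. By \eqref{mono},
\[
\frac\pi2\big(\iota(P')-\iota(P)\big)\le\alpha\,|\theta(P')-\theta(P)|\le\frac{\alpha\pi}2<\frac\pi2 .
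\]
Thus $\iota(P')\le\iota(P)$, and so $\iota$ is constant on every oriented cycle. In particular, an oriented cycle which meets $\mathcal M$ does not meet $\Gamma$.

Suppose now that $P\in\Sigma\cap\mathcal M$. Then $P$ is in one of the open phases, so it is not an isolated point of $\Sigma$. Hence $P$ lies on a simple oriented cycle, which is contained in that phase. The phase is a disc, so the cycle bounds a domain $D$ inside it. After the linear change of variables which turns the corresponding operator into the Laplacian, the function $\phi=\pa_3w$ satisfies
\[
\Delta_{\S^2}\phi=\alpha(1-\alpha)\phi\quad\text{in }D,\qquad\phi=0\quad\text{on }\pa D,
\]
because it is harmonic and homogeneous of degree $\alpha-1$. By the maximum principle $\phi=0$ in $D$, and hence in the whole phase. This contradicts Lemma \ref{lem: monotone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sym}, case ($ii$)]
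The set $\mathcal M$ is connected. By Lemma \ref{lem: mirror}, after replacing $x_3$ with $-x_3$ if necessary, we have $\pa_3w>0$ in a neighborhood of $\mathcal M$ in $\S^2$. Let
\[
\phi_\pm=(\pa_3w)^-\,\mathbf 1_{\{\pm w>0\}} .
\]
Apply Lemma \ref{lem: kato} to the pair $w$, $w(\cdot+he_3)$, divide by $h$, and let $h\to0^+$. We obtain
\begin{equation}\label{kato der}
L_+\phi_++L_-\phi_-\ge0 .
\end{equation}
The functions $\phi_\pm$ are homogeneous of degree $\alpha-1$ and vanish near $\mathcal M$. We show that they vanish in $\mathcal Q=\{x_1>0,\ x_2>0\}$.

Choose $\lambda_1,\lambda_2\ge0$ such that
\[
\lambda_1^2+\delta_+\lambda_2^2=\delta_-\lambda_1^2+\lambda_2^2=1 .
\]
If $\delta_+\delta_-<1$, we take $\lambda_1^2=(1-\delta_+)/(1-\delta_+\delta_-)$ and $\lambda_2^2=(1-\delta_-)/(1-\delta_+\delta_-)$. Otherwise we take $(\lambda_1,\lambda_2)=(1,0)$. Let $\ell=\lambda_1x_1+\lambda_2x_2$. Holomorphic functions of $\ell+ix_3$ are annihilated by both $L_+$ and $L_-$. In particular this is true for
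\[
H=\Re\frac1{\ell+ix_3}=\frac{\ell}{\ell^2+x_3^2},
\]
which is positive and has no critical points in $\mathcal Q$. So $\Theta=H^\alpha$ is homogeneous of degree $-\alpha$, and
\[
L_\pm\Theta=\alpha(\alpha-1)H^{\alpha-2}\langle A_\pm\nabla H,\nabla H\rangle<0\qquad\text{in }\mathcal Q .
\]

Fix $0\le\eta\in C_c^\infty(\R)$ with $\int\eta=1$. We test \eqref{kato der} in $\mathcal Q$ with $\Theta(x)\eta(\eps\log|x|)$. This is allowed because $\phi_\pm$ vanish near $\pa\mathcal Q\setminus\{0\}$. The functions $\phi_\pm L_\pm\Theta$ are homogeneous of degree $-3$. The terms containing derivatives of $\eta$ are $O(\eps|x|^{-3})$, and are supported where $\big|\log|x|\big|\le C/\eps$. Therefore
\[
0\le\frac1\eps\sum_\pm\int_{\S^2\cap\mathcal Q}\phi_\pm\,L_\pm\Theta\,d\sigma+O(1)\qquad\text{as }\eps\to0^+ .
\]
This forces $\phi_\pm=0$ in $\mathcal Q$. By symmetry $\pa_3w\ge0$ in $\R^3$, which contradicts Lemma \ref{lem: monotone}.
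\end{proof}

\section{Homogeneous solutions of the Bellman equation}\label{sec: bellman}

\begin{proof}[Proof of Corollary \ref{cor: bellman}]
By the Evans--Krylov theorem, $u$ is of class $C^2$. The function $w=L_-u-L_+u$ is continuous and homogeneous of degree $\alpha$. By \eqref{bellman},
\[
w^+=L_-u,\qquad w^-=L_+u .
\]
In $\{\pm w>0\}$ we have $L_\pm u=0$, and hence $L_\pm w^\pm=0$. So $w^\pm$ is $L_\pm$-subharmonic and locally bounded, and it belongs to $H^1_{\loc}(\R^3)$. Since $L_+$ and $L_-$ commute, $w$ solves \eqref{eq}.

If $\alpha=1$, Theorem \ref{thm: one} gives $L_-u=c'\langle x,\nu\rangle^+$ for some $c'\ge0$ and $\nu\in\S^2$. Then
\[
u-\frac{c'}{6a_-(\nu)}\big(\langle x,\nu\rangle^+\big)^3
\]
is $L_-$-harmonic and homogeneous of degree three, so it is a polynomial.

In case ($ii$), $w$ has the same symmetry as $u$, so $w\equiv0$ by Theorem \ref{thm: sym}. Then $u$ is an entire $L_-$-harmonic function, homogeneous of noninteger degree, and therefore $u\equiv0$.
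\end{proof}

\end{document}
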